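# A short proof of the characterization of the canonical facets of multi-separator polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres, Di Gregorio, Irmai, Naumann and Zhao determined which box, connector and separator inequalities define facets of the multi-separator polytope. We give a short, self-contained proof of their full characterization. It rests on one observation: deleting a suitable vertex from a tight set shows that a partial row sum of a symmetric coefficient matrix is zero.

## 1. The theorem

Let $G=(V,E)$ be a finite connected graph and let $F\subseteq\binom V2$. We write $uw=\{u,w\}$ and identify a vertex $u$ with $uu=\{u\}$. The elements of $V\cup F$ are called *coordinates*. We write $X+v$ and $X-v$ for adding and deleting an element. The open and closed neighbourhoods of $X\subseteq V$ are $N(X)$ and $N[X]$.

Paths may have a single vertex and are identified with their vertex sets. Connectivity of a vertex set refers to the subgraph it induces. A set *separates* $A$ from $B$ if it meets every path from $A$ to $B$, possibly at an end.

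For $g=uw$, a *$g$-path* is a path from $u$ to $w$. A set containing a $g$-path *connects* $g$ and is called a *$g$-connector*. A set meeting every $g$-path is a *$g$-separator*.

For $U\subseteq V$, put $y_g(U)=1$ if $U$ connects $g$, and $y_g(U)=0$ otherwise. Put $x_g=1-y_g$. The *multi-separator polytope* is
$$\Xi=\operatorname{conv}\{x(U):U\subseteq V\}\subseteq\mathbb R^{V\cup F}.$$
It was introduced in [1] to study the optimization problem of [2]. Its *canonical inequalities*, all clearly valid, are:

- the box inequalities $0\le x_g\le 1$, for $g\in V\cup F$;
- the connector inequalities $x_f\le\sum_{c\in C}x_c$, for $f\in F$ and an $f$-connector $C$;
- the separator inequalities $y_f\le\sum_{s\in S}y_s$, for $f\in F$ and an $f$-separator $S$.

The following notions are from [1].

For a minimal $f$-connector $C$ and $c\in C$, a vertex $v\notin C$ is a *$c$-bypass* if $C-c+v$ connects $f$.

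For a minimal $f$-separator $S$, let $F(S)$ be the set of $e\in F$ for which $S$ is an $e$-separator. For $s\in S$, define:

- $V_s$, the component of $s$ in $G-(S-s)$;
- $K_s$, the set of vertices that lie on every $f$-path in $V_s$;
- $L_s=V_s\setminus K_s$.

A vertex $v$ is *non-degenerate* if $v\in L_s$ and $vs\notin F$ for some $s\in S$. Otherwise it is *degenerate*. The graph $H$ has vertex set $V\setminus S$. Its edges are the pairs in $F(S)-f$ that avoid $S$ and are contained in no $L_s$.

(In the notation of [1], $G(S,s)=G[V_s]$ and $S(e)=\{s:e\subseteq V_s\}$, and $K_s$ is the set of $f$-cut-vertices of $G(S,s)$.)

**Theorem** ([1, §§4.2–4.5]). *The polytope $\Xi$ is full-dimensional, and the following hold.*

**A.** *For a coordinate $g$, the inequality $x_g\le1$ defines a facet if and only if there is no $h\in F\setminus\{g\}$ such that every $h$-path contains all vertices of $g$. For $f\in F$, the inequality $x_f\ge0$ never defines a facet.*

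**B.** *For $r\in V$, the inequality $x_r\ge0$ defines a facet if and only if:*

- **(B1)** *$ur\notin F$ for all $u\in N(r)$;*
- **(B2)** *there are no $uw,ur\in F$ such that $w\in N(r)$ and $w$ separates $u$ from $r$.*

**C.** *The connector inequality of $f$ and $C$ defines a facet if and only if:*

- **(C1)** *$C$ is a minimal $f$-connector;*
- **(C2)** *no pair in $F-f$ is contained in $C$;*
- **(C3)** *there is no $uw\in F$ such that $u$ is a $w$-bypass;*
- **(C4)** *there are no distinct $uw,uw'\in F$ such that $w$ is a $w'$-bypass and separates $u$ from $C$;*
- **(C5)** *there are no distinct $uw,uw'\in F$ with $u\notin N[C]$ and $w,w'\in C$ such that the set of vertices that are both $w$-bypasses and $w'$-bypasses separates $u$ from $C$.*

**D.** *The separator inequality of $f$ and $S$ defines a facet if and only if:*

- **(D1)** *$S$ is a minimal $f$-separator;*
- **(D2)** *for every $e\in F(S)-f$ there is $s\in S$ with $e\subseteq V_s$ and $e\not\subseteq K_s$;*
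- **(D3)** *every non-isolated vertex of $H$ that $S$ separates from $f$ is a non-degenerate leaf of $H$;*
- **(D4)** *$H$ is a forest with at most one degenerate vertex in each component.*

All these conditions can be checked in polynomial time by connectivity tests. By contrast, deciding whether a cut inequality defines a facet of the related lifted multicut polytope is NP-hard [3].

### Previous proof and what is new

To my knowledge, the only previous proof is that of [1, Appendices B–D]. It constructs spanning vectors for each face by inclusion–exclusion. Part C uses a family of auxiliary vectors and a division of $F-f$ into seven classes. Part B has its own case analysis. Part D uses a chain of direct-sum decompositions, an auxiliary graph with loops, and a rank theorem for pseudoforests.

The theorem is theirs, and our contribution is a simpler proof. We use the standard indirect method [4], which studies the equations of a face. There are three simplifications.

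1. A single row-sum identity (Lemma 1) replaces the constructions of spanning vectors.
2. Conditions (B1), (B2) and (C3)–(C5) are all instances of one condition. Its sufficiency follows by inspecting one row, that of a farthest vertex. This proves B and C together.
3. In part D, eliminating unknowns leaves just one equation for each non-degenerate vertex. Conditions (D3) and (D4) can be read off from these equations.

Some ingredients have counterparts in [1]. Subtracting two of our row sums is a case of their inclusion–exclusion. The sets $B(v)$ in Section 4 appear there. Lemma 2 is a dual form of their spanning set for a separator face, and they too finish with an incidence matrix. We assume no result from [1].

## 2. Row sums and part A

Fix a valid inequality. Call $U\subseteq V$ *tight* if $x(U)$ satisfies it with equality. An *equation* is an affine form
$$\varphi=a_0+\sum_{g\in V\cup F}a_gy_g$$
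that vanishes on all tight sets. The equations form a vector space whose dimension is the codimension of the face in $\mathbb R^{V\cup F}$.

Put $a_{uw}=0$ when $uw$ is not a coordinate. Then $(a_{uw})$ is a symmetric $V\times V$ matrix with diagonal entries $a_{uu}=a_u$. Write
$$a(u,Z)=\sum_{w\in Z}a_{uw}.$$

**Lemma 1.** *Let $\varphi$ be an equation.*

*(a) Let $u\in U$ and let $Z$ be the component of $u$ in $U$. If $U$ and $U-u$ are tight and $Z-u$ is connected or empty, then $a(u,Z)=0$.*

*(b) If all subsets of some $uw$-path are tight, then $a_{uw}=0$.*

*Proof.* (a) Deleting $u$ from $U$ changes $y_g$ exactly when $g=uw$ with $w\in Z$. So $a(u,Z)=\varphi(U)-\varphi(U-u)=0$.

(b) Let $R$ be the path. By (a), $a(u,R)=0$ and $a(u,R-w)=0$, the latter sum being empty if $w=u$. Subtract. ∎

For the inequality $0\le0$ every set is tight, so (b) shows that its only equation is zero. Thus $\Xi$ is full-dimensional. Consequently, **a canonical inequality defines a facet if and only if every equation is a multiple of the one given by the inequality itself.**

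*Proof of A.* The tight sets of $x_g\le1$ are those that do not connect $g$. If every $h$-path contains $g$ for some $h\in F\setminus\{g\}$, then $y_h$ is a further equation. Otherwise every coordinate $h\ne g$, including every vertex, has an $h$-path that does not contain all of $g$. All subsets of that path are tight, so $a_h=0$. Also $a_0=\varphi(\emptyset)=0$, so we have a facet.

The face $x_f=0$ has the further equation $x_p=0$ for $p\in f$. ∎

Conditions (C1) and (D1) are necessary for a similar reason. If $C-c$ is still a connector, its inequality forces $x_c=0$ on the face. If $S-s$ is still a separator, its inequality forces $y_s=0$. We assume (C1) and (D1) from now on.

## 3. Separator inequalities: part D

Let $f=pq$. A set is tight exactly when it avoids $S$, or when it meets $S$ in one vertex and connects $f$.

Let $P$ and $Q$ be the components of $p$ and $q$ in $G-S$, with $P=\emptyset$ if $p\in S$ and $Q=\emptyset$ if $q\in S$. Then $I=P\cup Q$ is the set of vertices that $S$ does not separate from $f$.

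By minimality of $S$, each $V_s$ contains an $f$-path. Every such path consists of two halves: a $ps$-path in $P+s$ and an $sq$-path in $Q+s$. Hence
$$s\in K_s,\qquad K_s-s\subseteq I\subseteq V_s. \tag{1}$$

**Lemma 2.** *The form $\varphi$ is an equation if and only if $a_0=0$, $a_g=0$ for all $g\notin S\cup F(S)$, and the following hold for every $s\in S$:*
$$a_e=0\qquad\text{for all } e\in F(S)\text{ with } e\subseteq L_s, \tag{2}$$
$$a(v,K_s)=0\qquad\text{for all } v\in L_s, \tag{3}$$
$$a_s+\sum_{e\in F(S),\ e\subseteq K_s}a_e=0. \tag{4}$$

*Proof.* Let $\varphi$ be an equation. All subsets of $V\setminus S$ are tight. So $a_0=0$, and Lemma 1(b) gives $a_g=0$ for $g\notin S\cup F(S)$.

Fix $s$. For each $v\in L_s$, choose a $vs$-path $R_v$ in $V_s$. Note that $R_v-s$ lies in one component of $G-S$.

For (2), let $e=uw$. The vertices $u,w$ lie in different components of $G-S$, so each of $P,Q$ contains at most one of them. Each is avoided by some $f$-path in $V_s$. Choosing the two halves separately, we obtain an $f$-path $R\subseteq V_s$ that avoids both. The set $Z=R\cup R_u\cup R_w$ is connected and tight, and it remains so after deleting $u$, $w$ or both. By Lemma 1(a),
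$$a_{uw}=a(u,Z)-a(u,Z-w)=0.$$

For (3), take an $f$-path $R\subseteq V_s$ that avoids $v$. Lemma 1(a) gives $a(v,R\cup R_v)=0$. This sum equals $a(v,K_s)$, because $K_s\subseteq R$ and $a_{vw}=0$ for all $w\in L_s$.

It remains to show that, given all the other conditions, $\varphi$ is an equation if and only if (4) holds. Certainly $\varphi$ vanishes on sets that avoid $S$. Let $U$ be any tight set containing $s$, for example $V_s$. Let $Z$ be the component of $s$ in $U$, so that $K_s\subseteq Z\subseteq V_s$. The other components avoid $S$ and contribute nothing. By (2) and (3),
$$\varphi(U)=\sum_{g\subseteq Z}a_g=\sum_{g\subseteq K_s}a_g+\sum_{v\in Z\cap L_s}a(v,K_s)=\sum_{g\subseteq K_s}a_g.$$
This is the left side of (4). ∎

*Proof of D.* Equation (4) merely determines $a_s$. For $e\in F(S)$, the unknown $a_e$ occurs in (2)–(3) exactly when $e\subseteq V_s$ and $e\not\subseteq K_s$ for some $s$. In particular, $a_f$ does not occur and is free. So we have a facet if and only if (2)–(3) force $a_e=0$ for all $e\in F(S)-f$.

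Condition (D2) says that each of these unknowns occurs at all. It is therefore necessary, and we assume it.

**Elimination.** If $e\in F(S)-f$ meets $S$, then (D2) gives $e=vs$ with $s\in S$ and $v\in L_s$. This unknown occurs only in equation (3) for $(s,v)$, which determines it. Discard both the unknown and that equation. Discard also the unknowns that (2) sets to zero.

The remaining unknowns correspond to the edges of $H$. The remaining equations are (3) for the pairs $(s,v)$ with $v\in L_s$ and $vs\notin F$.

If $v\in L_s$ and $vw\in E(H)$, then $w\notin L_s+s$. So by (1), $w\in K_s$ if and only if $w\in I$. The equation for $(s,v)$ therefore does not depend on $s$, and the system becomes
$$\sum_{w\in I:\ vw\in E(H)}a_{vw}=0\qquad\text{for every non-degenerate } v. \tag{5}$$
We have a facet if and only if (5) has only the zero solution.

By (D2), each edge of $H$ lies in some $V_s$. It then meets $K_s-s$, so it has an end in $I$. Hence (5) splits into independent systems of two kinds.

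**The edges at a vertex $v\notin I$ of $H$.** Their unknowns must sum to zero if $v$ is non-degenerate, and are unconstrained otherwise. They are forced to vanish exactly when $v$ is isolated or is a non-degenerate leaf. This is (D3).

**The edges of $H[I]$.** Their unknowns must sum to zero at each non-degenerate vertex of $I$. The graph $H[I]$ is bipartite, with sides $P$ and $Q$. So alternating values $\pm1$ along a cycle give a nonzero solution, as do alternating values along a path between two degenerate vertices.

If there is no such cycle or path, there is no nonzero solution. Indeed, its support would be a forest with an edge, and two leaves in one component of that forest would both be degenerate.

Thus these unknowns are forced to vanish exactly when $H[I]$ satisfies (D4).

Finally, under (D3), $H$ arises from $H[I]$ by adding isolated vertices and attaching non-degenerate leaves. So $H[I]$ satisfies (D4) if and only if $H$ does. ∎

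## 4. Connector and lower box inequalities: parts B and C

We treat two cases together.

In the *connector case*, $C$ is an induced $f$-path, by minimality. A set is tight exactly when it contains $C$, or when it misses exactly one vertex of $C$ and does not connect $f$. A vertex $v\notin C$ is a $c$-bypass exactly when it has neighbours on both sides of $c$ along $C$. In that event, $v$ and $c$ lie on a common cycle in $C+v$.

In the *box case* $x_r\ge0$, put $C=\{r\}$ and declare the $r$-bypasses to be the neighbours of $r$. The tight sets are those containing $C$. Conditions (C3) and (C4) become (B1) and (B2), while (C2) and (C5) are vacuous.

In both cases we must show that the inequality defines a facet if and only if (C2)–(C5) hold.

### One condition in place of three

Let $u\notin C$. A *gate path* of $u$ is a path starting at $u$ that meets $N[C]$ exactly in its last vertex. That vertex lies in $N(C)$ and is called a *gate* of $u$. Since $G$ is connected, $u$ has a gate. Define
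$$B(v)=\{v\}\cup\{c\in C: v\text{ is a $c$-bypass}\},\qquad D(u)=\bigcap_{v\text{ a gate of }u}B(v).$$
We claim that (C3)–(C5) together are equivalent to:

> $(\star)$ For each $u\notin C$, there is at most one coordinate $uw$ with $w\in D(u)$.

If $u\in N(C)$, its only gate is $u$. Then $D(u)=B(u)$ contains $u$, and $uu$ is a coordinate. So $(\star)$ for these vertices is (C3).

Now let $u\notin N[C]$, as must be the case in any violation of (C4) or (C5). A subset of $N(C)$ separates $u$ from $C$ if and only if it contains all gates of $u$. Hence, for distinct $w,w'$:

- If $w\notin C$, then $w,w'\in D(u)$ exactly when $w$ is a $w'$-bypass and is the only gate of $u$, that is, separates $u$ from $C$.
- If $w,w'\in C$, then $w,w'\in D(u)$ exactly when their common bypasses separate $u$ from $C$.

So $(\star)$ for these vertices is (C4) together with (C5).

### Necessity

Suppose $e\in F-f$ is contained in $C$, and let $C'$ be the subpath between its ends. The inequalities
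$$x_f\le x_e+\sum_{c\in C\setminus C'}x_c\le\sum_{c\in C}x_c$$
are valid. So the face has the further equation $x_e=\sum_{c\in C'}x_c$. Thus (C2) is necessary.

For $(\star)$, let $w\in D(u)$ and let $U$ be tight. We show that
$$U\text{ connects }uw\iff U\text{ contains a gate path of }u. \tag{6}$$
The forward implication holds because $w\in N[C]$.

Conversely, suppose $U$ contains a gate path ending at $v$. Then $w\in B(v)$, and it suffices to show that $U$ connects $vw$. This is clear if $w=v$, and it is clear in the box case. Otherwise $v$ and $w$ lie on a cycle in $C+v$, and $U$ misses at most one vertex of $C+v$. It cannot miss $w$, since it would then contain the $f$-connector $C-w+v$ and not be tight. So $U$ connects $vw$ along the cycle.

The right side of (6) does not depend on $w$. A violation of $(\star)$ therefore gives a further equation $y_{uw}=y_{uw'}$.

### Sufficiency

Assume (C2) and $(\star)$, and let $\varphi$ be an equation. We first show that every row of $(a_{uw})$ indexed by a vertex outside $C$ is zero.

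Suppose not. Among the vertices with a nonzero row, choose $u\notin C$ **farthest from $C$**. Let $R$ be any gate path of $u$, let $v$ be its gate, and put $Z=C\cup R$. All supersets of $C$ are tight, so Lemma 1(a) gives
$$a(u,Z)=0. \tag{7}$$
We claim that $a_{uw}=0$ for every $w\notin B(v)$. There are three places where $w$ can lie.

**(i) $w\in R-v$.** Let $R'$ be the segment of $R$ from $u$ to $w$. It avoids $N[C]$, so it is a component of $C\cup R'$. Lemma 1(a) gives $a(u,R')=0$. Likewise $a(u,R'-w)=0$, and so $a_{uw}=0$.

**(ii) $w\notin Z$.** If $a_{uw}\ne0$, then row $w$ is nonzero. By the choice of $u$, a shortest path $W$ from $w$ to $C$ avoids $u$. The set $Z\cup W$ is connected and tight, and it remains so after deleting $u$, $w$ or both. Lemma 1(a) gives
$$a_{uw}=a(u,Z\cup W)-a(u,(Z\cup W)-w)=0.$$

**(iii) $w\in C\setminus B(v)$.** This occurs only in the connector case. We treat these vertices in order of decreasing distance from $v$ in $G[C+v]$.

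Since $R-v$ has no neighbour in $C$, any $f$-path in $Z-w$ would lie in $C-w+v$. There is no such path, as $v$ is not a $w$-bypass. So $Z-w$ and $Z-w-u$ are tight.

Moreover, $v$ has neighbours in at most one component of $C-w$. The component $Z'$ of $u$ in $Z-w$ consists of $R$ and that component, if there is one. Thus $Z'-u$ is connected or empty. Lemma 1(a) gives $a(u,Z')=0$, and (7) yields
$$a(u,Z\setminus Z')=0.$$
Every $c\in Z\setminus Z'$ other than $w$ is a vertex of $C$ that $w$ separates from $v$ in $G[C+v]$. In that graph, $c$ is farther from $v$ than $w$ is, and it lies on no cycle with $v$, so $c\notin B(v)$. Hence $a_{uc}=0$ is already known, and $a_{uw}=0$ follows.

This proves the claim. Since the gate was arbitrary, row $u$ is supported on $D(u)\subseteq Z$. By $(\star)$ it has at most one nonzero entry, and by (7) its entries sum to zero. So the row is zero, a contradiction.

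Therefore $\varphi$ involves only coordinates contained in $C$. In the box case, $\varphi=a_0+a_ry_r$, and $\varphi(C)=0$ gives $a_0=-a_r$. In the connector case, (C2) gives
$$\varphi=a_0+a_fy_f+\sum_{c\in C}a_cy_c.$$
Comparing the tight sets $C$ and $C-c$ yields $a_c=-a_f$ for every $c\in C$. Then $\varphi(C)=0$ determines $a_0$.

In both cases the equations form a one-dimensional space, so the inequality defines a facet. This proves B and C and completes the proof of the theorem. ∎
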